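\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\AA{\mathbb A}\def\EE{\mathbb E}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cJ{\mathcal J}\def\cK{\mathcal K}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cS{\mathcal S}
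\def\cT{\mathcal T}\def\cV{\mathcal V}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Lk}{\mathrm L_k}
\newcommand{\Rk}{\mathrm R_k}
\newcommand{\ul}{\underline}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\title{The exact connectivity of tensor products of $\AA_k$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every arity, the connectivity of all the maps $\AA_{k_1}\otimes\cdots\otimes\AA_{k_n}\to\AA_{j_1}\otimes\cdots\otimes\AA_{j_n}$. This sharpens bounds of Liu and decides which of these tensor products describe $\EE_n$-algebras in $m$-categories. The lower bound comes from an Eckmann--Hilton argument that can be iterated without loss. The upper bound comes from a sequence of invariants of reduced $\infty$-operads, one for each arity, that carry the tensor product to the join of spaces.
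\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Stasheff \cite{Sta}, coherently associative multiplications have been built one arity at a time. For $\infty$-operads this is expressed by a filtration
\[
\EE_0=\AA_1\to\AA_2\to\cdots\to\AA_\infty=\EE_1,
\]
where $\AA_k$ is the unital $\infty$-operad freely generated by the part of $\EE_1$ in arities at most $k$. The additivity theorem $\EE_n\simeq\EE_1^{\otimes n}$ of Dunn and Lurie \cite{Dunn}, \cite[Theorem 5.1.2.2]{HA} then filters $\EE_n$ by the $\infty$-operads
\[
\AA_\bk\coloneqq\AA_{k_1}\otimes\cdots\otimes\AA_{k_n},\qquad \bk=(k_1,\dots,k_n),\quad 1\le k_i\le\infty .
\]
The connectivity of this filtration controls how much coherence data is needed to specify an $\EE_n$-algebra in an $m$-category, that is, in an $\infty$-category with $(m-1)$-truncated mapping spaces.

We call a map of spaces \emph{$d$-connected} if its fibers are $d$-connected, and a \emph{$d$-equivalence} if it is an equivalence on $d$-truncations. The first condition is stronger, as it also asks for surjectivity on $\pi_{d+1}$. Let $k_{\min}$ be the least entry of $\bk$, and let $r$ be its multiplicity. Liu \cite{Liu} proved that $\AA_\bk\to\EE_n$ is an $(nk_{\min}-r-2)$-equivalence. The full form of his theorem \cite[\S5]{Liu} also gives bounds for the maps between the stages of the filtration. We compute the exact connectivity of all of these maps.

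\begin{maintheorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $\bk\ne\bj$ be tuples with $1\le k_i\le j_i\le\infty$ for all $i$. Put
\[
\kappa=\min\{k_i : k_i<j_i\},\qquad D=\sum_{i=1}^n\min(k_i-1,\kappa)-2 .
\]
The map on $N$-ary operations $\AA_\bk(N)\to\AA_\bj(N)$ is an equivalence for $N\le\kappa$. For every $N>\kappa$ it is $D$-connected, and it is not a $(D+1)$-equivalence.
\end{maintheorem}

For $\AA_\bj=\EE_n$ we have $D=nk_{\min}-r-2$. So Liu's map is in fact $(nk_{\min}-r-2)$-\emph{connected}, and this integer cannot be raised in any arity above $k_{\min}$. We also identify the cofiber in the first such arity (Corollary \ref{cor:cofiber}). For the intermediate maps the integer itself improves, by an unbounded amount:

\begin{center}
\begin{tabular}{l|c|c}
map & bound stated in \cite{Liu} & exact connectivity\\ \hline
$\AA_2\otimes\AA_5\otimes\AA_5\to\AA_2\otimes\EE_2$ & $6$ & $7$\\
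$\AA_2\otimes\AA_{10}\otimes\AA_{10}\to\AA_2\otimes\EE_2$ & $11$ & $17$\\
$\AA_2\otimes\AA_k^{\otimes(n-1)}\to\AA_2\otimes\EE_{n-1}$ \ ($k\ge5$, $n\ge3$) & $k+2n-5$ & $(n-1)(k-1)-1$
\end{tabular}
\end{center}

\noindent See Remark \ref{rem:compare} for a precise comparison. For algebras we obtain a complete classification.

\begin{corollary}[Corollary \ref{cor:En}]\label{cor:intro}
Let $m\ge1$ and write $m+1=qn+s$ with $0\le s<n$. The restriction functor $\Alg_{\EE_n}(\cC)\to\Alg_{\AA_\bk}(\cC)$ is an equivalence for every symmetric monoidal $m$-category $\cC$ if and only if all $k_i$ are at least $q+1$ and at least $s$ of them are at least $q+2$. When this holds, the functor is also fully faithful for every symmetric monoidal $(m+1)$-category.
\end{corollary}

The ``if'' direction is due to Liu, who suggested on heuristic grounds that these nearly diagonal tuples are the most economical ones \cite[\S1]{Liu}. The corollary proves this.

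\medskip
\textbf{An optimal Eckmann--Hilton argument.}
Schlank and Yanovski \cite{SY} showed that tensoring with a $c$-connected reduced $\infty$-operad turns $d$-equivalences into $(d+c+2)$-equivalences. Liu refined this for maps that are equivalences in arities $\le k$. For this purpose he introduced \emph{$k$-wise $c$-connected} $\infty$-operads (Definition \ref{def:kwise}). His refinement takes a connected map as input but returns only a $d$-equivalence, so it cannot be applied to its own output. We remove this loss and prove a converse.

\begin{maintheorem}[Theorem \ref{thm:EH}]\label{thm:B}
Let $k\ge1$ and $e\ge0$. A reduced $\infty$-operad $\cR$ is $k$-wise $(e-2)$-connected if and only if the following holds: whenever a map $f$ of unital $\infty$-operads is $d$-connected and an equivalence in arities $\le k$, the map $f\otimes\cR$ is $(d+e)$-connected and an equivalence in arities $\le k$.
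\end{maintheorem}

Hence the best constant $e=e_k(\cR)$ is superadditive under tensor products, and the lower bound in Theorem \ref{thm:A} reduces to an estimate for a single $\AA_j$. The proof of Theorem \ref{thm:B} is a relative version of Liu's lifting argument. It also uses the theorem of Krannich and Kupers \cite{KK} that the tensor product is compatible with arity restriction.

\medskip
\textbf{A join formula in every arity.}
Binary operations in a tensor product of reduced operads form a join, $(\cP\otimes\cQ)(2)\simeq\cP(2)*\cQ(2)$. This is due to Fiedorowicz and Vogt for suitable topological operads \cite[Proposition 4.8]{FV}, and to Krannich and Kupers for $\infty$-operads \cite[Theorem A.1]{KK}. To prove sharpness we extend it to all arities. For a field $\FF$, write $h_\FF$ for connectivity as measured by $\FF$-homology (Definition \ref{def:h}).

\begin{maintheorem}[Theorems \ref{thm:join} and \ref{thm:hEH}]\label{thm:C}
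For $N\ge2$ there is a functor $J_N$ from reduced $\infty$-operads to spaces, depending only on arities $\le N$, with $J_2(\cO)=\cO(2)$ and with natural equivalences
\[
J_N(\cP\otimes\cQ)\simeq J_N(\cP)*J_N(\cQ).
\]
For every map $f$ of reduced $\infty$-operads, every reduced $\cR$ and every field $\FF$,
\[
h_\FF(f\otimes\cR)=\inf_{N\ge2}\bigl(h_\FF(J_Nf)+h_\FF(J_N\cR)+2\bigr).
\]
\end{maintheorem}

The space $J_N(\AA_k)$ turns out to be the $(k-2)$-skeleton of the Coxeter complex of $\Sigma_N$, and the upper bound in Theorem \ref{thm:A} follows. The categories used to define $J_N$ are relatives of the configuration categories of Boavida de Brito and Weiss, and the join formula is in the spirit of their product theorem \cite{BW}.

\medskip
\textbf{Outline:} Section \ref{sec:prelim} fixes conventions and states the results that we quote. Theorem \ref{thm:B} is proved in Section \ref{sec:EH}, and Theorem \ref{thm:C} in Section \ref{sec:join}. Section \ref{sec:En} combines them to prove Theorem \ref{thm:A} and its consequences. No result of \cite{Liu} is assumed in these proofs.

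\section{Connectedness and arity}\label{sec:prelim}

\subsection{Connected and truncated maps}
We write $\cS$ for the $\infty$-category of spaces, $\ul n=\{1,\dots,n\}$, and $\pt n=\ul n\sqcup\{*\}$. We pass to a larger universe when an $\infty$-operad is large. Every space is $(-2)$-connected, and the $(-1)$-connected spaces are the nonempty ones. Reduced homology is normalized by $\widetilde H_{-1}(\varnothing)=\ZZ$, and $S^{-1}=\varnothing$.

We write $f\perp p$ if every commutative square from $f$ to $p$ has a contractible space of lifts. A morphism $p$ in an $\infty$-category is $d$-truncated if $\Map(Z,p)$ is $d$-truncated for all $Z$. A morphism $f$ is $d$-connected if $f\perp p$ for all such $p$.

For functors and for maps of $\infty$-operads we use these words differently: such a map is called \emph{$d$-connected} or \emph{$d$-truncated} if it is so on all mapping spaces, respectively on all spaces of operations. An $\infty$-operad is \emph{unital} if its spaces of nullary operations are contractible. It is \emph{reduced} if moreover its underlying $\infty$-category is contractible.

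\begin{proposition}\label{prop:facts}
The following hold.
\begin{enumerate}
\item \cite[Theorem 5.3.7, Proposition 7.5.3]{LMRSW} For $d\ge-2$, the essentially surjective $d$-connected maps and the $d$-truncated maps form a factorization system on $\infty$-categories, and likewise on $\infty$-operads.
\item \cite[Proposition 4.2.8]{SY} In a presentable $\infty$-category, the space of lifts in a square from a $c$-connected morphism to a $t$-truncated morphism, $t\ge c$, is $(t-c-2)$-truncated.
\item \cite[\S\S2.2.5, 3.2.1, 3.2.4]{HA}, \cite[Lemma 3.2.5]{SY} The functor $-\otimes\cR$ has a right adjoint $\Alg_\cR(-)$. If $\cR$ is reduced and $\cC$ is Cartesian symmetric monoidal, then $\Alg_\cR(\cC)$ is Cartesian symmetric monoidal and unital.
\end{enumerate}
\end{proposition}

\begin{observation}\label{obs:factor}
An $\cO$-algebra in $\cS$ is a functor $\cO^\otimes\to\cS$ satisfying the Segal condition. Both $d$-connected and $d$-truncated maps of spaces are closed under finite products, so the pointwise factorization of a map of algebras passes through an algebra. In particular, a morphism of $\Alg_\cO(\cS)$ is $d$-connected exactly when its underlying maps of spaces are.
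\end{observation}

\begin{lemma}\label{lem:mcat}
Let $\cP\to\cQ$ be a $d$-connected map of reduced $\infty$-operads, and let $\cC$ be a symmetric monoidal $m$-category, $m\ge0$. Then $\Alg_\cQ(\cC)\to\Alg_\cP(\cC)$ is fully faithful if $m\le d+2$, and an equivalence if $m\le d+1$.
\end{lemma}

\begin{proof}
On operations, the fibers of $\Fun(\Delta^1,\cC)\to\cC\times\cC$ are path spaces in mapping spaces of $\cC$. So this map of $\infty$-operads is $(m-2)$-truncated, and unique lifting against it is full faithfulness. The map from $\cC$ to the terminal $\infty$-operad is $(m-1)$-truncated, and lifting against it gives essential surjectivity. Apply Proposition \ref{prop:facts}(1).
\end{proof}

\subsection{Arity restriction}
Let $\cO\mapsto\cO^k$ denote the restriction of a unital $\infty$-operad to arities $\le k$, where $k\ge1$. A map $f$ is an \emph{equivalence in arities $\le k$} if $f^k$ is an equivalence. This means that $f$ is an equivalence on underlying $\infty$-categories and on all spaces of operations of arity at most $k$.

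\begin{proposition}[{\cite[Theorem 1.2, Corollary 5.18]{DL}}]\label{prop:DL}
The functor $(-)^k$ has fully faithful left and right adjoints. Write $\Lk\cO\to\cO\to\Rk\cO$ for the resulting counit and unit. Then
\[
\Mul_{\Rk\cO}(X_1,\dots,X_n;Y)\simeq\lim_{I\subset\ul n,\ |I|\le k}\Mul_\cO((X_i)_{i\in I};Y),
\]
where the transition maps insert units.
\end{proposition}

\begin{proposition}[{\cite[Theorem A.1]{KK}}]\label{prop:KK}
The functors $(-)^k$ are symmetric monoidal for the tensor product of unital $\infty$-operads, and for $k=1$ the target is $(\Cat,\times)$. In particular, tensor products of reduced $\infty$-operads are reduced, and if $f$ is an equivalence in arities $\le k$, then so is $f\otimes\cR$ for every unital $\cR$.
\end{proposition}

\begin{example}\label{ex:Ak}
By definition $\AA_k=\Lk\EE_1$. By \cite[Example 4.15]{DL}, the space $\AA_k(N)$ is the product of $\Sigma_N$ with the union of those faces of the associahedron whose trees have at most $k$ inputs at each vertex. This union contains the $(k-2)$-skeleton, so $\AA_k\to\EE_1$ is $(k-3)$-connected. For $j>k$ the map $\AA_j\to\EE_1$ is $(k-2)$-connected. It follows that $\AA_k\to\AA_j$ is $(k-3)$-connected. It is also an equivalence in arities $\le k$.
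\end{example}

\section{An optimal Eckmann--Hilton argument}\label{sec:EH}

In this section we prove Theorem \ref{thm:B} and estimate the resulting constant for $\AA_j$. Throughout, $\cT$ denotes a presentable $\infty$-category whose Cartesian product preserves colimits in each variable, for instance $\cS$ or any $m$-topos. It carries the Cartesian symmetric monoidal structure.

\subsection{Detecting connected maps}
Let $\cE_d(\cT)\subset\Fun(\Delta^1,\cT)$ be the full subcategory of $d$-truncated morphisms. It is closed under finite products, and evaluation at the target is a $d$-truncated map of $\infty$-operads
\[
t_d\colon\cE_d(\cT)\to\cT .
\]
Indeed, its fibers on operations are spaces of lifts of a morphism along a $d$-truncated morphism. For $\cT=\cS$, this one map detects connectedness.

\begin{lemma}\label{lem:detect}
Let $g\colon\cP\to\cQ$ be an essentially surjective map of small $\infty$-operads. If $g\perp t_d$ for $\cT=\cS$, then $g$ is $d$-connected.
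\end{lemma}

\begin{proof}
Fix colors $x_1,\dots,x_n$ of $\cP$. Let $A$ be the free $\cP$-algebra in spaces on one generator of color $x_i$ for each $i$. Let $B=g_!A$ be the corresponding free $\cQ$-algebra, with unit $\eta\colon A\to g^*B$. By Observation \ref{obs:factor} we can factor $\eta$ as
\[
A\xrightarrow{a}Y\xrightarrow{u}g^*B
\]
with $a$ colorwise $d$-connected and $u$ colorwise $d$-truncated.

The map $u$ is a $\cP$-algebra in $\cE_d(\cS)$ lying over $g^*B$. By hypothesis, $u\simeq g^*\tilde u$ for a map of $\cQ$-algebras $\tilde u\colon\widetilde Y\to B$. Let $s\colon B\to\widetilde Y$ be adjoint to $a$. Then $g^*s\circ\eta\simeq a$, and $\tilde us\simeq\mathrm{id}$ because $\tilde us$ is adjoint to $\eta$. Hence $\eta$ is a retract of $a$, and so it is colorwise $d$-connected.

By the formula for free algebras \cite[\S3.1.3]{HA}, the map
\[
\Mul_\cP(x_1,\dots,x_n;y)\to\Mul_\cQ(gx_1,\dots,gx_n;gy)
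\]
is the summand of $\eta(y)$ in which each generator occurs exactly once. It is therefore $d$-connected.
\end{proof}

\subsection{The Eckmann--Hilton constant}
Let $\cR$ be reduced and let $X_1,\dots,X_n\in\Alg_\cR(\cT)$. The unit maps make $I\mapsto X_I=\prod_{i\in I}X_i$ into a cube indexed by the subsets of $\ul n$. We put
\[
W_k(X)=\colim_{|I|\le k}X_I,\qquad w_k\colon W_k(X)\to X_{\ul n},
\]
with the colimit formed in $\Alg_\cR(\cT)$.

\begin{definition}[cf.\ {\cite[\S4.2]{Liu}}]\label{def:kwise}
A reduced $\infty$-operad $\cR$ is \emph{$k$-wise $c$-connected} if $w_k$ is $c$-connected for all finite families of $\cR$-algebras in $\cS$. We let $e_k(\cR)\in\{0,1,\dots,\infty\}$ be the supremum of those $e$ for which $\cR$ is $k$-wise $(e-2)$-connected.
\end{definition}

Liu imposes this condition in every $m$-topos. The next theorem shows that the two definitions agree.

\begin{theorem}\label{thm:EH}
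Let $k\ge1$ and $e\ge0$, and let $\cR$ be reduced. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cR$ is $k$-wise $(e-2)$-connected.
\item[(b)] For every $d\ge-2$ and every $d$-connected map $f\colon\cP\to\cQ$ of unital $\infty$-operads that is an equivalence in arities $\le k$, the map $f\otimes\cR$ is $(d+e)$-connected and an equivalence in arities $\le k$.
\item[(c)] For every $\cT$ and every finite family in $\Alg_\cR(\cT)$, the map $w_k$ is $(e-2)$-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with a computation valid for any $\cT$ and any $b\ge-2$. Put
\[
\cC=\Alg_\cR(\cE_b(\cT)),\qquad \cC'=\Alg_\cR(\cT),\qquad \cC''=\Rk\cC\times_{\Rk\cC'}\cC' .
\]
The map $\Alg_\cR(t_b)$ factors as $\cC\to\cC''\to\cC'$. The colors of $\cC$, and also those of $\cC''$, are the $b$-truncated maps of $\cR$-algebras. Take colors $u_i\colon X_i\to X_i'$ and $u\colon Y\to Y'$. By Proposition \ref{prop:DL},
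\begin{align*}
\Mul_\cC(u_1,\dots,u_n;u)&\simeq\Map(X_{\ul n},Y)\times_{\Map(X_{\ul n},Y')}\Map(X'_{\ul n},Y'),\\
\Mul_{\cC''}(u_1,\dots,u_n;u)&\simeq\Map(W_k(X),Y)\times_{\Map(W_k(X),Y')}\Map(X'_{\ul n},Y'),
\end{align*}
with mapping spaces taken in $\Alg_\cR(\cT)$. So on operations, $\cC\to\cC''$ is a base change of
\begin{equation}\label{eq:gap}
\Map(X_{\ul n},Y)\to\Map(W_k(X),Y)\times_{\Map(W_k(X),Y')}\Map(X_{\ul n},Y'),
\end{equation}
and it equals \eqref{eq:gap} when the $u_i$ are identities. The fibers of \eqref{eq:gap} are the spaces of lifts in squares from $w_k$ to $u$.

(a)$\Rightarrow$(b). The assertion about arities is Proposition \ref{prop:KK}. By Lemma \ref{lem:detect} and adjunction, it remains to prove $f\perp(\cC\to\cC')$ for $\cT=\cS$ and $b=d+e$. As $f^k$ is an equivalence, $\Map(f,\Rk\cD)$ is an equivalence for every unital $\cD$. Thus $f$ is left orthogonal to $\Rk\cC\to\Rk\cC'$, and hence to its base change $\cC''\to\cC'$. By (a) and Proposition \ref{prop:facts}(2), the fibers of \eqref{eq:gap} are truncated in degree $(d+e)-(e-2)-2=d$. So $\cC\to\cC''$ is $d$-truncated, and $f$ is left orthogonal to it as well.

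(b)$\Rightarrow$(c). Let $\cO_n$ be the free unital $\infty$-operad on an $n$-ary operation; it is the tensor product of the $n$-corolla with $\EE_0$. Apply (b) with $d=-2$ to $f\colon\Lk\cO_n\to\cO_n$. It follows that $f\otimes\cR\perp t_{e-2}$, so $f\perp(\cC\to\cC')$ for $b=e-2$. Since $\Map(\Lk\cO_n,\cD)\simeq\Map(\cO_n,\Rk\cD)$, this says that $\cC\to\cC''$ is an equivalence on $n$-ary operations. Taking the $u_i$ to be identities, we find that \eqref{eq:gap} is an equivalence for every $(e-2)$-truncated $u$. This is (c).

Finally, (a) is a special case of (c).
\end{proof}

Applying (b) twice gives the following.

\begin{corollary}\label{cor:super}
For reduced $\cR$ and $\cR'$ we have $e_k(\cR\otimes\cR')\ge e_k(\cR)+e_k(\cR')$.
\end{corollary}

\subsection{The constant of $\AA_j$}
The two estimates below are also obtained in \cite[\S4.2]{Liu}. We give a direct proof of the first, which avoids the Blakers--Massey theorem. The second follows the arguments of \cite{SY,Liu}.

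\begin{proposition}\label{prop:E1}
We have $e_k(\EE_1)\ge k$.
\end{proposition}

\begin{proof}
For functors $i$ and $g$, write $i\mathbin\square g$ for their pushout product in $(\Cat,\times)$. For $i\colon\cA\to\cB$ and $p\colon\cC\to\cD$, write $\langle i,p\rangle$ for the functor
\[
\Fun(\cB,\cC)\to\Fun(\cA,\cC)\times_{\Fun(\cA,\cD)}\Fun(\cB,\cD).
\]
The conditions $i\mathbin\square g\perp p$, $i\perp\langle g,p\rangle$ and $g\perp\langle i,p\rangle$ are equivalent. We claim that if $i$ and $g$ are essentially surjective and $g$ is $d$-connected, then $i\mathbin\square g$ is essentially surjective and $(d+1)$-connected.

Let $p$ be $(d+1)$-truncated, and let $i_0\colon\partial\Delta^1\to\Delta^1$ be the inclusion. On the mapping space from an arrow $x\to y$ to an arrow $x'\to y'$, the functor $\langle i_0,p\rangle$ is a base change of the diagonal of $\Map_\cC(x,y')\to\Map_\cD(px,py')$. So $\langle i_0,p\rangle$ is $d$-truncated, and $g\perp\langle i_0,p\rangle$. Equivalently $i_0\perp\langle g,p\rangle$, which says that $\langle g,p\rangle$ is fully faithful. Hence $i\perp\langle g,p\rangle$. The claim now follows from Proposition \ref{prop:facts}(1).

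The delooping functor $B\colon\Alg_{\EE_1}(\cS)\to(\Cat)_{*/}$ is a fully faithful left adjoint that preserves finite products \cite[\S6.3]{GH}. Colimits of punctured cubes in $(\Cat)_{*/}$ are computed in $\Cat$. So for monoids $X_1,\dots,X_n$, the functor $Bw_{n-1}$ is the iterated pushout product of the $n$ essentially surjective functors $*\to BX_i$. By the claim it is $(n-3)$-connected. Passing to endomorphisms of the base point, $w_{n-1}$ is $(n-3)$-connected.

For general $k<n$, factor $w_k$ as $W_k(X)\to W_{k+1}(X)\to\cdots\to W_n(X)=X_{\ul n}$. The map $W_l(X)\to W_{l+1}(X)$ is a pushout of the coproduct of the maps $w_l$ for the subfamilies of size $l+1$. It is therefore $(l-2)$-connected, and so $w_k$ is $(k-2)$-connected. For $k\ge n$, the map $w_k$ is an equivalence.
\end{proof}

\begin{proposition}\label{prop:Aj}
For $1\le j\le\infty$ we have $e_k(\AA_j)\ge\min(j-1,k)$.
\end{proposition}

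\begin{proof}
Put $c=\min(j-3,k-2)$. We may assume $c\ge-1$, so that $j\ge2$. Let $X_1,\dots,X_n$ be $\AA_j$-algebras in spaces, and choose $\mu\in\AA_j(n)$. The composite
\[
X_{\ul n}\to W_k(X)^n\xrightarrow{\mu}W_k(X)
\]
is a section of the map of spaces underlying $w_k$, because $\mu$ becomes the identity when units are inserted in all but one of its inputs. A $c$-equivalence with a section is $c$-connected. So it suffices to show that $\tau_{\le c}w_k$ is an equivalence.

Truncation induces a left adjoint $\Alg_{\AA_j}(\cS)\to\Alg_{\AA_j}(\cS_{\le c})$ that preserves finite products. Hence $\tau_{\le c}w_k$ is the map $w_k$ for the family $\tau_{\le c}X_i$, formed in $\Alg_{\AA_j}(\cS_{\le c})$. By Example \ref{ex:Ak} and Lemma \ref{lem:mcat}, this $\infty$-category is equivalent to $\Alg_{\EE_1}(\cS_{\le c})$. There the map $w_k$ is the $c$-truncation of the corresponding map in $\Alg_{\EE_1}(\cS)$, so it is an equivalence by Proposition \ref{prop:E1}.
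\end{proof}

\section{The join formula}\label{sec:join}

In this section we construct the functors $J_N$ and prove Theorem \ref{thm:C}. The main point is that $J_N(\cO)$ classifies $\cO$-algebras in a certain test operad. We fix $N\ge2$ and let $1\le k\le\infty$, omitting $k$ from the notation when it is infinite. We write $|\cK|$ for the classifying space of an $\infty$-category $\cK$.

\subsection{The spaces $J_N(\cO)$}
Let $K_k$ be the category of pairs $(\pt p,\varphi)$, where $\varphi\colon\ul N\to\ul p$ is a map whose image has at most $k$ elements. A morphism $(\pt p,\varphi)\to(\pt q,\psi)$ is a pointed map $\alpha\colon\pt p\to\pt q$ with $\alpha\varphi=\psi$. For a reduced $\infty$-operad $\cO$ put
\[
K_k(\cO)=\cO^\otimes\times_{\Fin}K_k .
\]
This $\infty$-category has the same objects as $K_k$, and its mapping spaces are
\begin{equation}\label{eq:maps}
\Map\bigl((\pt p,\varphi),(\pt q,\psi)\bigr)\simeq\coprod_{\alpha\varphi=\psi}\ \prod_{j\in\ul q}\cO(\alpha^{-1}(j)).
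\end{equation}
Let $c$ denote the unique object with $p=1$.

\begin{definition}\label{def:J}
Let $\cJ_N^{\le k}(\cO)\subset K_k(\cO)_{/c}$ be the full subcategory where $\varphi$ is surjective and $p\ge2$. We put $J_N^{\le k}(\cO)=|\cJ_N^{\le k}(\cO)|$ and $J_N(\cO)=J_N^{\le\infty}(\cO)$.
\end{definition}

An object of $\cJ_N(\cO)$ is thus a partition $\pi$ of $\ul N$ into at least two blocks, together with an operation in $\cO(\pi)$. A morphism coarsens the partition and factors the operation accordingly. The space $J_N^{\le k}(\cO)$ depends only on arities $\le\min(k,N)$, and $J_2(\cO)=\cO(2)$.

\begin{example}\label{ex:Cox}
The category $\cJ_N^{\le k}(\EE_1)$ is the poset of ordered partitions of $\ul N$ into $p$ blocks, $2\le p\le k$. Such partitions are the $(p-2)$-simplices of the Coxeter complex of $\Sigma_N$, which is the barycentric subdivision of $\partial\Delta^{N-1}$. Hence $J_N^{\le k}(\EE_1)$ is the $(k-2)$-skeleton of this triangulated $(N-2)$-sphere.

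For $k\ge N$ it is $S^{N-2}$. For $k<N$ it is $(k-3)$-connected of dimension $k-2$, and the boundary of any $(k-1)$-simplex is a nonzero class in $\widetilde H_{k-2}$. In all cases it is a wedge of at least one sphere of dimension $\min(k,N)-2$, where $\varnothing$ counts as one $(-1)$-sphere. For $k=N-1$ the number of spheres is $N!-1$.
\end{example}

The following decomposition is analogous to the latching construction of \cite{GW}.

\begin{lemma}\label{lem:pushout}
There is a pushout square, natural in the reduced $\infty$-operad $\cO$,
\[
\begin{tikzcd}
J''_N(\cO)\ar[r]\ar[d]&\cO(N)\ar[d]\\
J'_N(\cO)\ar[r]&J_N(\cO).
\end{tikzcd}
\]
Here $J'_N(\cO)$ and $J''_N(\cO)$ are colimits, over a fixed finite poset, of finite products of spaces $\cO(p)$ with $p<N$. In particular, if $\cP\to\cQ$ is an equivalence in arities $<N$, then
\[
J_N(\cQ)\simeq J_N(\cP)\sqcup_{\cP(N)}\cQ(N).
\]
\end{lemma}

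\begin{proof}
Let $\Pi$ be the poset of partitions of $\ul N$ with at least two blocks, ordered by coarsening. By \eqref{eq:maps}, the space of functors $[s]\to\cJ_N(\cO)$ over a chain $\sigma=(\pi_0\le\dots\le\pi_s)$ in $\Pi$ is
\[
\cO(\sigma)=\cO(\pi_s)\times\prod_{t=1}^s\ \prod_{b\in\pi_t}\cO(\pi_{t-1}|_b).
\]
The classifying space $J_N(\cO)$ is the colimit of the spaces $\cO(\sigma)$ over the simplices of the nerve of $\Pi$. Degeneracies act by equivalences, since $\cO(1)\simeq*$. So we may restrict the colimit to the poset of nonempty strict chains.

Let $\delta$ be the discrete partition, which is the least element of $\Pi$. The strict chains are $(\delta)$, the chains $\sigma$ in $\Pi\smallsetminus\{\delta\}$, and the chains $(\delta<\sigma)$. This splits the colimit as the stated pushout, with $\cO((\delta))=\cO(N)$ and
\[
J'_N(\cO)=\colim_\sigma\cO(\sigma),\qquad J''_N(\cO)=\colim_\sigma\cO(\delta<\sigma),
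\]
where $\sigma$ runs over the strict chains in $\Pi\smallsetminus\{\delta\}$. Each partition in such a chain has fewer than $N$ blocks, and each of its blocks has fewer than $N$ elements. So only arities below $N$ occur.
\end{proof}

\subsection{A test operad}
Given a morphism of $K_k$, every factorization of its image in $\Fin$ lifts uniquely to $K_k$. Hence $K_k\to\Fin$ is an exponentiable fibration; see \cite[\S B.3]{HA} or \cite{AF}. There is therefore an $\infty$-category $\widetilde\cV_k$ over $\Fin$ with natural equivalences
\begin{equation}\label{eq:exp}
\Fun_{/\Fin}(\cB,\widetilde\cV_k)\simeq\Fun(\cB\times_{\Fin}K_k,\cS).
\end{equation}
Taking $\cB=\Delta^0,\Delta^1,\Delta^2$ describes it explicitly. An object over $\pt p$ is a family of spaces $F(\varphi)$ indexed by the objects $(\pt p,\varphi)$ of $K_k$. A morphism $F\to G$ over $\alpha$ is a family of maps $F(\varphi)\to G(\alpha\varphi)$, one for each $\varphi$ such that $\alpha\varphi$ avoids the base point. Composition is componentwise.

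Let $\cV_k^\otimes\subset\widetilde\cV_k$ be the full subcategory of those $F$ for which $F(\varphi)$ is contractible whenever $\varphi$ is nonconstant. Its objects over $\pt p$ are tuples of spaces $(Y_1,\dots,Y_p)$, namely the values on the constant maps. For a finite set $I$, let $\Phi_k(I)$ be the set of nonconstant maps $\ul N\to I$ whose image has at most $k$ elements. The space of morphisms $(Y_i)\to(Z_j)$ over $\alpha$ is
\[
\prod_j\Bigl(Z_j^{\Phi_k(\alpha^{-1}(j))}\times\prod_{i\in\alpha^{-1}(j)}\Map(Y_i,Z_j)\Bigr).
\]
By this formula, a morphism over an inert $\alpha$ whose components $Y_i\to Z_{\alpha(i)}$ are equivalences is coCartesian, and the Segal conditions hold. So $\cV_k$ is a unital $\infty$-operad with underlying $\infty$-category $\cS$ and
\begin{equation}\label{eq:V}
\Mul_{\cV_k}((Y_i)_{i\in I};Z)\simeq Z^{\Phi_k(I)}\times\prod_{i\in I}\Map(Y_i,Z).
\end{equation}
Restriction along $K_k\subset K$ gives a map $\cV\to\cV_k$. By \eqref{eq:V} it is an equivalence in arities $\le k$.

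To compute algebras in $\cV_k$ we use a gluing lemma. Let $\cK$ be a small $\infty$-category with a sieve $\cK^0$, and let $\cK^1$ be the complementary full subcategory. Define $\lambda\colon\cK^1\to\cS$ by $\lambda(b)=|\cK^0_{/b}|$. We call $(\cK,\cK^0)$ \emph{admissible} if $\cK^1$ has an initial object $c$ and $\lambda$ inverts all morphisms.

\begin{lemma}\label{lem:glue}
Let $(\cK,\cK^0)$ be admissible. Consider the functors $Y\colon\cK\to\cS$ that are contractible on $\cK^0$ and invert all morphisms of $\cK^1$. They form an $\infty$-category equivalent to $\cS_{\lambda(c)/}$, by sending $Y$ to the map
\[
\lambda(c)\simeq\colim_{\cK^0_{/c}}Y\to Y(c).
\]
\end{lemma}

\begin{proof}
Since $\cK^0$ is a sieve, a functor on $\cK$ amounts to its two restrictions $Y^0$ and $Y^1$, together with a transformation $(\mathrm{Lan}\,Y^0)|_{\cK^1}\to Y^1$. When $Y^0$ is terminal, the source of this transformation is $\lambda$. As $\cK^1$ is weakly contractible, evaluation at $c$ identifies the functors $\cK^1\to\cS$ that invert all morphisms with $\cS$.
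\end{proof}

For reduced $\cO$, the objects with $\varphi$ nonconstant form a sieve $K_k^0(\cO)\subset K_k(\cO)$. Denote its complement by $K^1(\cO)$.

\begin{lemma}\label{lem:adm}
The pair $(K_k(\cO),K_k^0(\cO))$ is admissible, with initial object $c$ and with $\lambda(c)\simeq J_N^{\le k}(\cO)$. For every $b\in K^1(\cO)$, the morphism $c\to b$ has a retraction that lies over an inert morphism of $\cO^\otimes$.
\end{lemma}

\begin{proof}
Write $b=(\pt p,\varphi)$ with $\varphi$ constant at $i$. By \eqref{eq:maps} we have $\Map(c,b)\simeq\cO(1)\times\cO(0)^{p-1}\simeq*$, so $c$ is initial. The inert morphism that selects $i$ gives a morphism $b\to c$, which is a retraction because $c$ is initial.

Again by \eqref{eq:maps} and $\cO(0)\simeq\cO(1)\simeq*$, the objects with $\varphi$ surjective form a coreflective subcategory of $K_k(\cO)$. The coreflection replaces $\ul p$ by the image of $\varphi$, so it preserves $K_k^0(\cO)$. Therefore the full subcategory $\cJ(b)\subset K_k^0(\cO)_{/b}$ of objects with $\varphi$ surjective is coreflective, and $\lambda(b)\simeq|\cJ(b)|$. The morphism $c\to b$ is itself the coreflection of $b$, so it induces an equivalence $\cJ_N^{\le k}(\cO)=\cJ(c)\to\cJ(b)$. Thus $\lambda$ inverts every morphism out of $c$, and hence every morphism.
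\end{proof}

\begin{proposition}\label{prop:corep}
For reduced $\cO$ there is an equivalence $\Alg_\cO(\cV_k)\simeq\cS_{J_N^{\le k}(\cO)/}$ over $\cS$. It is natural in $\cO$ and compatible with $\cV\to\cV_k$.
\end{proposition}

\begin{proof}
By \eqref{eq:exp}, an $\cO$-algebra in $\cV_k$ is a functor $Y\colon K_k(\cO)\to\cS$ that is contractible on $K_k^0(\cO)$ and inverts the morphisms of $K^1(\cO)$ lying over inert morphisms. By the last assertion of Lemma \ref{lem:adm}, such a functor inverts every $c\to b$. So it inverts all morphisms of $K^1(\cO)$. Now apply Lemma \ref{lem:glue}. The explicit form of the equivalence in that lemma gives the naturality.
\end{proof}

\begin{corollary}\label{cor:JAk}
For reduced $\cO$ we have $J_N(\Lk\cO)\simeq J_N^{\le k}(\cO)$. In particular, $J_N(\AA_k)$ is a wedge of at least one sphere of dimension $\min(k,N)-2$.
\end{corollary}

\begin{proof}
As $\cV\to\cV_k$ is an equivalence in arities $\le k$, the map $\Map(\Lk\cO,\cV)\to\Map(\Lk\cO,\cV_k)$ is an equivalence. Take fibers over a space $Y$. By Proposition \ref{prop:corep}, the map
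\[
\Map(J_N(\Lk\cO),Y)\to\Map(J_N^{\le k}(\Lk\cO),Y)
\]
is an equivalence for all $Y$. Hence $J_N(\Lk\cO)\simeq J_N^{\le k}(\Lk\cO)\simeq J_N^{\le k}(\cO)$. The last assertion is Example \ref{ex:Cox}.
\end{proof}

\subsection{Tensor products and joins}

\begin{theorem}\label{thm:join}
For reduced $\infty$-operads $\cP$ and $\cQ$ there is a natural equivalence
\[
J_N(\cP)*J_N(\cQ)\xrightarrow{\ \simeq\ }J_N(\cP\otimes\cQ).
\]
\end{theorem}

\begin{proof}
View $\cP^\otimes\times\cQ^\otimes$ as lying over $\Fin$ by the smash product. A map $\ul N\to\ul p\times\ul q$ is a pair of maps, so
\[
\cK\coloneqq(\cP^\otimes\times\cQ^\otimes)\times_{\Fin}K\simeq K(\cP)\times K(\cQ).
\]
A pair of maps is constant exactly when both maps are. So the nonconstant objects form a sieve $\cK^0$ with complement $\cK^1=K^1(\cP)\times K^1(\cQ)$, and $\cK^1$ has the initial object $(c,c)$. For $(b,b')\in\cK^1$ we have
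\[
\cK^0_{/(b,b')}=\bigl(K^0(\cP)_{/b}\times K(\cQ)_{/b'}\bigr)\cup\bigl(K(\cP)_{/b}\times K^0(\cQ)_{/b'}\bigr).
\]
This is a union of two sieves, so each of its simplices lies in one of them. Its classifying space is therefore the pushout of the classifying spaces of the two sieves along that of their intersection. The slices $K(\cP)_{/b}$ and $K(\cQ)_{/b'}$ have terminal objects. We conclude that
\[
\lambda_\cK(b,b')\simeq\lambda_\cP(b)*\lambda_\cQ(b'),
\]
naturally in $(b,b')$. By Lemma \ref{lem:adm}, the pair $(\cK,\cK^0)$ is admissible and $\lambda_\cK(c,c)\simeq J_N(\cP)*J_N(\cQ)$.

By \eqref{eq:exp}, a bifunctor of $\infty$-operads $\cP^\otimes\times\cQ^\otimes\to\cV^\otimes$ is a functor $\cK\to\cS$ that is contractible on $\cK^0$ and inverts the morphisms of $\cK^1$ lying over pairs of inert morphisms. As in Proposition \ref{prop:corep}, it then inverts all morphisms of $\cK^1$. By Lemma \ref{lem:glue}, the $\infty$-category of such bifunctors is $\cS_{J_N(\cP)*J_N(\cQ)/}$.

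The universal bifunctor induces a functor $\cK\to K(\cP\otimes\cQ)$ that preserves the sieve, its complement and the initial object of the complement. This gives a natural map
\[
\theta\colon J_N(\cP)*J_N(\cQ)\to J_N(\cP\otimes\cQ).
\]
Under the equivalences of Lemma \ref{lem:glue}, restriction from $(\cP\otimes\cQ)$-algebras in $\cV$ to bifunctors is precomposition with $\theta$. This restriction is an equivalence by the definition of the tensor product \cite[\S2.2.5]{HA}. So $\Map(\theta,Y)$ is an equivalence for every space $Y$, and $\theta$ is an equivalence.
\end{proof}

\begin{definition}\label{def:h}
Let $\Lambda$ be $\ZZ$ or a field. For a map of spaces $g\colon X\to Y$, let $h_\Lambda(g)$ be the supremum of those $d\ge-2$ such that $H_i(Y,X;\Lambda)=0$ for all $i\le d+1$. For a space $X$, put $h_\Lambda(X)=h_\Lambda(X\to*)$. For a map $f$ of reduced $\infty$-operads, put $h_\Lambda(f)=\inf_Nh_\Lambda(f(N))$.
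\end{definition}

A $d$-connected map has $h_\Lambda\ge d$. The converse holds for $\Lambda=\ZZ$ and maps of simply connected spaces, by the Hurewicz theorem.

\begin{theorem}\label{thm:hEH}
Let $f\colon\cP\to\cQ$ be a map of reduced $\infty$-operads, and let $\cR$ be reduced. Then
\[
h_\Lambda(f\otimes\cR)=\inf_{N\ge2}h_\Lambda(J_Nf*J_N\cR).
\]
If $\Lambda$ is a field, the $N$th term equals $h_\Lambda(J_Nf)+h_\Lambda(J_N\cR)+2$. If $\Lambda=\ZZ$ and all spaces of operations of $\cP\otimes\cR$ and $\cQ\otimes\cR$ are simply connected, the infimum is the exact connectivity of $f\otimes\cR$.
\end{theorem}

\begin{proof}
We first show that $h_\Lambda(g)=\inf_Nh_\Lambda(J_Ng)$ for every map $g$ of reduced $\infty$-operads. Fix $d$. By induction on $N$, it suffices to prove the following: if $h_\Lambda(g(p))\ge d$ for all $p<N$, then $h_\Lambda(g(N))\ge d$ if and only if $h_\Lambda(J_Ng)\ge d$.

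Maps with $h_\Lambda\ge d$ are closed under finite products and colimits. So $J'_Ng$ and $J''_Ng$ have $h_\Lambda\ge d$. Lemma \ref{lem:pushout} gives a cofiber sequence of relative chain complexes
\[
C_*(J''_Ng)\to C_*(g(N))\oplus C_*(J'_Ng)\to C_*(J_Ng),
\]
and its long exact sequence proves both implications.

Now take $g=f\otimes\cR$ and apply Theorem \ref{thm:join}. The relative chain complex of $J_Nf*J_N\cR$ is the suspension of $C_*(J_Nf)\otimes\widetilde C_*(J_N\cR)$. This gives the formula over a field. The last assertion is the Hurewicz theorem.
\end{proof}

\section{$\EE_n$-algebras in $m$-categories}\label{sec:En}

In this section we prove Theorem \ref{thm:A} and draw its consequences. Fix tuples $\bk\ne\bj$ with $1\le k_i\le j_i\le\infty$, and put
\[
\kappa=\min\{k_i:k_i<j_i\},\qquad D=\sum_{i=1}^n\min(k_i-1,\kappa)-2 .
\]

\begin{lemma}\label{lem:spheres}
The space $J_{\kappa+1}(\AA_\bk)$ is a wedge of at least one sphere of dimension $D+1$. The space $J_{\kappa+1}(\AA_\bj)$ is a wedge of spheres of dimension at least $D+2$.
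\end{lemma}

\begin{proof}
By Theorem \ref{thm:join} and Corollary \ref{cor:JAk}, $J_{\kappa+1}(\AA_\bk)$ is a join of $n$ nontrivial wedges of spheres, of dimensions $\min(k_i-1,\kappa)-1$. So it is a nontrivial wedge of spheres of dimension $\sum_i\min(k_i-1,\kappa)-1=D+1$. The same computation applies to $\bj$. There the sum is strictly larger, because $k_i=\kappa<j_i$ for some $i$.
\end{proof}

\begin{theorem}\label{thm:main}
The map $f\colon\AA_\bk\to\AA_\bj$ has the following properties.
\begin{enumerate}
\item It is $D$-connected, and it is an equivalence in arities $\le\kappa$.
\item For every $N>\kappa$, the map $\widetilde H_{D+1}(\AA_\bk(N);\ZZ)\to\widetilde H_{D+1}(\AA_\bj(N);\ZZ)$ is not injective. In particular, $f(N)$ is not a $(D+1)$-equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Factor $f$ by raising one entry at a time. Each step has the form $(\AA_{k_i}\to\AA_{j_i})\otimes\cR$, where $k_i<j_i$ and $\cR=\bigotimes_{l\ne i}\AA_{k'_l}$ with $k'_l\ge k_l$. By Corollary \ref{cor:super} and Proposition \ref{prop:Aj},
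\[
e_{k_i}(\cR)\ge\sum_{l\ne i}\min(k_l-1,k_i).
\]
By Example \ref{ex:Ak} and Theorem \ref{thm:EH}, this step is an equivalence in arities $\le k_i$, and its connectivity is at least
\[
k_i-3+\sum_{l\ne i}\min(k_l-1,k_i)=\sum_{l=1}^n\min(k_l-1,k_i)-2 .
\]
Since $k_i\ge\kappa$, this number is at least $D$. This proves (1).

(2) First let $N=\kappa+1$. By (1) and Lemma \ref{lem:pushout}, the square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\AA_\bk(N)\ar[r]\ar[d]&\AA_\bj(N)\ar[d]\\
J_N(\AA_\bk)\ar[r]&J_N(\AA_\bj)
\end{tikzcd}
\end{equation}
is a pushout. So its two rows have the same relative homology, and the connecting map of the bottom row factors as
\[
H_{D+2}(\AA_\bj(N),\AA_\bk(N))\xrightarrow{\ \partial\ }\widetilde H_{D+1}(\AA_\bk(N))\to\widetilde H_{D+1}(J_N(\AA_\bk)).
\]
By Lemma \ref{lem:spheres}, this composite is a surjection onto a nonzero group. Hence $\partial\ne0$, which is the assertion for $N=\kappa+1$.

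Now we increase $N$. If all $k_i$ equal $1$, then $D=-2$ and $\AA_\bk=\EE_0$. In that case $\AA_\bk(N)$ is empty and $\AA_\bj(N)$ is nonempty for all $N\ge2$, as required. Otherwise choose $\mu\in\AA_\bk(2)$. The map $\mu\circ_1-\colon\AA_\bk(N)\to\AA_\bk(N+1)$ has a retraction, given by inserting a unit in the last input. It is also compatible with $f$. So it carries a nonzero class in the kernel of $f(N)_*$ to a nonzero class in the kernel of $f(N+1)_*$.
\end{proof}

\begin{corollary}\label{cor:cofiber}
The cofiber of $\AA_\bk(\kappa+1)\to\AA_\bj(\kappa+1)$ is $J_{\kappa+1}(\AA_\bj)\vee\Sigma J_{\kappa+1}(\AA_\bk)$, which is a wedge of spheres. For $\AA_\bj=\EE_n$, so that $\kappa=k_{\min}$, it is
\[
S^{n\kappa-1}\vee\bigvee_{((\kappa+1)!-1)^r}S^{n\kappa-r}.
\]
\end{corollary}

\begin{proof}
The two rows of \eqref{eq:square} have the same cofiber, and the bottom row is null-homotopic by Lemma \ref{lem:spheres}. The spheres are counted by Example \ref{ex:Cox} and Theorem \ref{thm:join}.
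\end{proof}

For example, the cofiber of $(\AA_2\otimes\AA_2)(3)\to\EE_2(3)$ is the wedge of one $3$-sphere and twenty-five $2$-spheres. We can also compute the Eckmann--Hilton constants exactly.

\begin{corollary}\label{cor:ek}
For every tuple $\bk$ and every integer $k\ge1$ we have $e_k(\AA_\bk)=\sum_i\min(k_i-1,k)$.
\end{corollary}

\begin{proof}
Call the sum $e$. Corollary \ref{cor:super} and Proposition \ref{prop:Aj} give $e_k(\AA_\bk)\ge e$. By Theorem \ref{thm:main}, the map $\AA_k\otimes\AA_\bk\to\AA_{k+1}\otimes\AA_\bk$ is not $(k-2+e)$-connected. So $e_k(\AA_\bk)\le e$, by Theorem \ref{thm:EH} and Example \ref{ex:Ak}.
\end{proof}

\begin{remark}\label{rem:compare}
The theorem in \cite[\S5]{Liu} has three parts. Part (2) is the bound for $\AA_\bk\to\EE_n$ recalled in the introduction. Part (3) amounts to $e_k(\AA_\bk)\ge\min(nk_{\min}-r,nk)$, and Corollary \ref{cor:ek} replaces it by the exact value.

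Part (1) concerns raising a single entry $k_i$. For $k_i=k_{\min}$ its bound equals our $D$. For $k_i>k_{\min}$ its proof gives $k_i+(n-1)k_{\min}-r-3$. Our $D$ equals this number if all other entries are at most $k_{\min}+1$, and is larger otherwise. The bound printed there, which we used in the table of the introduction, is greater by one than what the proof gives. It fails for $\AA_2\otimes\AA_1\to\AA_3\otimes\AA_1$, which is not a $0$-equivalence. This slip does not affect parts (2) and (3).
\end{remark}

\begin{remark}
Liu shows that a \emph{coherent} $c$-connected $\infty$-operad has $e_k\ge k(c+2)$ \cite[\S4.2]{Liu}. Coherence cannot be dropped here, nor from the Eckmann--Hilton argument that he deduces from it. Indeed, $\AA_2$ is $(-1)$-connected, while $e_k(\AA_2)=1$ for all $k$.
\end{remark}

Finally we turn to algebras. The test operad of Section \ref{sec:join} supplies explicit counterexamples.

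\begin{theorem}\label{thm:alg}
Let $m\ge1$. The restriction functor $\Alg_{\AA_\bj}(\cC)\to\Alg_{\AA_\bk}(\cC)$ is
\begin{enumerate}
\item an equivalence for every symmetric monoidal $m$-category $\cC$ if and only if $m\le D+1$;
\item fully faithful for every symmetric monoidal $m$-category $\cC$ if and only if $m\le D+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:main} and Lemma \ref{lem:mcat}.

For necessity, take $N=\kappa+1$. Let $\cV'\subset\cV$ be the full suboperad on the $(m-1)$-truncated spaces, and let $\cC$ be its symmetric monoidal envelope \cite[\S2.2.4]{HA}. The mapping spaces of $\cC$ are disjoint unions of products of spaces \eqref{eq:V}, so $\cC$ is an $m$-category. It contains $\cV'$ as a full suboperad. By Proposition \ref{prop:corep}, on algebras whose underlying object lies in $\cV'$ the restriction functor is
\[
(\cS_{\le m-1})_{J_N(\AA_\bj)/}\to(\cS_{\le m-1})_{J_N(\AA_\bk)/}.
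\]
By Lemma \ref{lem:spheres}, the group $\widetilde H^{D+1}(J;\ZZ)$ is nonzero for $J=J_N(\AA_\bk)$ and zero for $J=J_N(\AA_\bj)$.

Suppose $m\ge D+2$. If $D\ge-1$, a map $J_N(\AA_\bk)\to K(\ZZ,D+1)$ that represents a nonzero reduced class does not extend over $J_N(\AA_\bj)$. If $D=-2$, the same is true of the map $J_N(\AA_\bk)=\varnothing\to\varnothing$. So the restriction functor is not essentially surjective.

Suppose $m\ge D+3$. Regard $*$ and $K(\ZZ,D+2)$ as spaces under $J$ by the constant maps to the base points. The space of maps $*\to K(\ZZ,D+2)$ under $J$ is the space of pointed maps $\Sigma J\to K(\ZZ,D+2)$. Its set of components is $\widetilde H^{D+1}(J;\ZZ)$. So the restriction functor is not full.
\end{proof}

\begin{corollary}\label{cor:En}
Let $m\ge1$ and write $m+1=qn+s$ with $0\le s<n$. Up to reordering,
\[
\AA_{q+2}^{\otimes s}\otimes\AA_{q+1}^{\otimes(n-s)}
\]
is the unique minimal $\AA_\bk$ for which $\Alg_{\EE_n}(\cC)\to\Alg_{\AA_\bk}(\cC)$ is an equivalence for all symmetric monoidal $m$-categories $\cC$. For this and every larger $\bk$, the functor is such an equivalence, and it is fully faithful for all symmetric monoidal $(m+1)$-categories.
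\end{corollary}

\begin{proof}
We may assume that $k_{\min}$ is finite. For $\AA_\bj=\EE_n$, the condition $m\le D+1$ of Theorem \ref{thm:alg} reads
\[
qn+s\le n(k_{\min}-1)+(n-r).
\]
As $0\le n-r<n$, this holds exactly when $k_{\min}\ge q+2$, or when $k_{\min}=q+1$ and at least $s$ entries are larger. The last assertion is Theorem \ref{thm:alg}(2).
\end{proof}

\begin{example}[$\EE_2$-algebras in $2$-categories]
Here the minimal presentation is $\AA_3\otimes\AA_2$. In every symmetric monoidal $2$-category, $\EE_2$-algebras form a full subcategory of $\AA_2\otimes\AA_2$-algebras. In some symmetric monoidal $2$-category this subcategory is proper.
\end{example}

\begin{example}[$\EE_n$-algebras in $3$-categories]
The minimal presentations for $n=2,3,4$ are $\AA_3^{\otimes2}$, $\AA_3\otimes\AA_2^{\otimes2}$ and $\AA_2^{\otimes4}$. In particular, $\AA_2\otimes\EE_1$ describes $\EE_2$-algebras in all $2$-categories, as was first shown in \cite[Corollary 7.7.8]{LMRSW}, but not in all $3$-categories. In $3$-categories the restriction functor is still fully faithful.
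\end{example}

\end{document}
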